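\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Rate and holonomy of cyclic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that cyclic projections onto any finite family of convex sets are asymptotically regular, with rate $n^{-1/2}$, in Hilbert spaces, in all symmetric spaces of non-positive curvature, and in $\CAT(-1)$ spaces. The exponent is optimal already in the plane.
In an arbitrary Hadamard space, we prove the zero displacement conjecture and show that the only obstruction to asymptotic regularity is the holonomy of a flat band.
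Every isometry of a bounded Hadamard space occurs as such a holonomy.
\end{abstract}

\section{Introduction}

Let $C_1,\dots,C_k$ be non-empty closed convex sets in a Hadamard space $X$, and let $P_i\colon X\to C_i$ be the closest-point projections.
We write $|p-q|$ for the distance.
The method of cyclic projections iterates the map $P=P_k\circ\dots\circ P_1$.
Given a starting point $x$, set
\[
x_n=P^n(x),\qquad \delta_n=|x_n-x_{n+1}|,\qquad \rho^2=\sum_{i=1}^k\dist(x,C_i)^2.
\]
The map $P$ is \emph{asymptotically regular} if $\delta_n\to0$ for every $x$.

We recall what is known.
\emph{If the sets have a common point, then $(x_n)$ converges weakly to such a point}; see \cite{bregman} for Hilbert spaces and \cite{ALN,BSS} for Hadamard spaces.
Without a common point, $P$ may have no fixed points.
Heinz Bauschke, Jonathan Borwein, and Adrian Lewis \cite{BBL} conjectured that in a Hilbert space one still has $\inf_p|p-P(p)|=0$.
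This \emph{zero displacement conjecture} was proved by Bauschke \cite{bauschke}: \emph{in a Hilbert space, $P$ is always asymptotically regular}.
Ulrich Kohlenbach \cite{kohlenbach} extracted a rate from that proof; it guarantees $\delta_n\le\varepsilon$ after a number of steps that is a polynomial of high degree in $1/\varepsilon$. See also \cite{sipos}.

Miroslav Ba\v{c}\'ak asked whether Bauschke's theorem extends to Hadamard spaces \cite[Problem 6.13]{bacak}.
Alexander Lytchak and Anton Petrunin \cite{LP} showed that \emph{it fails for three segments in a product of two tripods}, and that \emph{it holds for $k=2$, with $\delta_n=o(n^{-1/2})$}.
For two sets, see also \cite{ALN,KLN}.
This leaves several questions for $k\ge3$: in which spaces the theorem holds, at what rate, what remains true in general, and how badly it can fail.

Our first result gives the rate for any number of sets. It covers the curved spaces most used in applications, such as hyperbolic spaces and the spaces of positive definite matrices.

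\begin{thm}\label{thm:rate}
For all $n\ge1$ we have
\begin{enumerate}
\item[(a)] $\delta_n\le 4k\rho/\sqrt n$ if $X$ is a Hilbert space;
\item[(b)] $\delta_n\le 70k\rho\, e^{8\kappa\rho\sqrt k}/\sqrt n$ if $X$ is a simply connected Riemannian symmetric space with sectional curvature in $[-\kappa^2,0]$;
\item[(c)] $\delta_n\le \sqrt{2k}\,e^{\rho/2}/\sqrt n$ if $X$ is a complete $\CAT(-1)$ space.
\end{enumerate}
\end{thm}

The bounds do not depend on the dimension, and no fixed point is assumed.
The proof of (a) is short and does not use \cite{bauschke}.
In case (b), every accumulation point of $(x_n)$ is therefore fixed by $P$. Since $P$ is nonexpanding, the sequence either converges to a fixed point or leaves every compact set.

In a Hilbert space, zero displacement and asymptotic regularity are equivalent.
The next theorem says that the first of these properties holds in every Hadamard space.
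It also says that the anchored iteration of Benjamin Halpern \cite{halpern} restores the rate.

\begin{thm}\label{thm:drift}
In any Hadamard space, $|x-x_n|\le\rho\sqrt n$ and
$\inf_p|p-P(p)|=0$.

Moreover, set $z_0=x$ and let $z_{n+1}$ be the point of the segment $[x,P(z_n)]$ that divides it in the ratio $(n+1):1$. Then
\[|x-z_n|\le\rho\sqrt n\qquad\text{and}\qquad|z_n-P(z_n)|\le \frac{3\rho}{\sqrt{n+1}}.\]
\end{thm}

The exponent $\tfrac12$ in the estimates for $\delta_n$ in \ref{thm:rate}(a),(b) and for $|z_n-P(z_n)|$ cannot be increased.
Indeed, following \cite{LP}, take $C_1=\{(s,t): s>0,\ t\ge1+s^{-\varepsilon}\}$ and $C_2=\{t=0\}$ in $\RR^2$.
For large $s$, the map $P$ moves $(s,0)$ by about $\varepsilon s^{-1-\varepsilon}$, and both iterations stay at distance $O(\sqrt n)$ from $x$.

Now we describe the obstruction.
Two non-empty closed convex sets are \emph{parallel} if the distance to each of them is constant on the other.
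In this case their convex hull is the product of either set with an interval, and the projections between the two sets are mutually inverse isometries \cite[II.2.12]{BH}.
A \emph{band} is a sequence $Y_0,Y_1,\dots,Y_k=Y_0$ of such sets in which consecutive terms are parallel.
The composition of the projections $Y_0\to Y_1\to\dots\to Y_k$ is an isometry of $Y_0$, which we call the \emph{holonomy}.
The band is \emph{twisted} if its holonomy is not the identity.

Both examples in \cite{LP} are twisted bands, and cyclic projections onto the terms of a twisted band are evidently not asymptotically regular.
There is no other reason for failure.

\begin{thm}\label{thm:band}
For any $P$ and $x$, some ultralimit of the pointed spaces $(X,x_n)$ contains a band $Y_0,\dots,Y_k$ with holonomy $g$ and a point $y\in Y_0$ such that
\[\lim_{n\to\infty}|x_n-x_{n+m}|=|y-g^m(y)|\qquad\text{for all }m\ge1.\]

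In particular, if $X$ is proper and has a cocompact isometry group, then all cyclic products of projections in $X$ are asymptotically regular if and only if $X$ contains no twisted band.
\end{thm}

\begin{cor}\label{cor}
Bauschke's theorem holds in the universal cover of any closed real-analytic manifold of non-positive curvature.
It fails in every thick Euclidean building of dimension at least two.
\end{cor}

Trees are $\CAT(-1)$. So, among symmetric spaces and thick Euclidean buildings, Bauschke's theorem holds exactly for symmetric spaces and trees.

Finally, in the appendix we prove that \emph{every isometry of a bounded Hadamard space is the holonomy of a band with three terms}.
Together with Theorem~\ref{thm:band}, this determines all possible limits $\lim_n|x_n-x_{n+m}|$ for bounded orbits.

\section{One cycle}

We may assume that $\rho>0$; otherwise $x$ lies in every $C_i$.

Let $p'$ and $q'$ be the projections of $p$ and $q$ to a closed convex set. Set $a=|p-p'|$ and $b=|q-q'|$.
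The quadruple inequality of Reshetnyak (see \cite{BN}) states that
\[|p-q'|^2+|q-p'|^2\le|p-q|^2+|p'-q'|^2+2ab.\]
The angles at $p'$ and $q'$ are at least $\tfrac\pi2$. Hence
\[|p-q'|^2\ge a^2+|p'-q'|^2\qquad\text{and}\qquad|q-p'|^2\ge b^2+|p'-q'|^2.\]
Substituting first one and then both of these inequalities, we get
\begin{align}
|q-p'|^2&\le|q-p|^2+b^2-(a-b)^2,\label{one}\\
|p'-q'|^2&\le|p-q|^2-(a-b)^2.\label{two}
\end{align}

For $p\in X$, set $p^0=p$ and $p^i=P_i(p^{i-1})$, so that $p^k=P(p)$.
Let $a(p)\in\RR^k$ be the vector with coordinates $a_i(p)=|p^{i-1}-p^i|$.
Let $r\in\RR^k$ have coordinates $\dist(x,C_i)$; its Euclidean norm is $\|r\|=\rho$.
Apply \eqref{one} with $q=x$, and also \eqref{two}, to each of the $k$ projections. This gives
\begin{align}
|x-P(p)|^2&\le|x-p|^2+\rho^2-\|a(p)-r\|^2,\label{three}\\
|P(p)-P(q)|^2&\le|p-q|^2-\|a(p)-a(q)\|^2.\label{four}
\end{align}
Summing \eqref{three} along the orbit, we obtain
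\[|x-x_n|^2+\sum_{j<n}\|a(x_j)-r\|^2\le n\rho^2.\]
Therefore
\begin{equation}\label{five}
|x-x_n|\le\rho\sqrt n,\qquad
\rho\ge\delta_0\ge\delta_1\ge\dots,\qquad
\sum_{j<n}\|a(x_j)\|^2\le4n\rho^2.
\end{equation}
Call an index $j$ \emph{good} if $\|a(x_j)\|\le3\rho$.
By \eqref{five}, more than half of the indices $j<n$ are good.

\begin{proof}[Proof of \ref{thm:drift}]
By \eqref{three} and induction,
\[|x-z_n|\le\rho\sqrt n\qquad\text{and}\qquad|x-P(z_n)|\le\rho\sqrt{n+1}.\]
What follows is the usual estimate for Halpern's iteration \cite{SS}, with these bounds in place of a fixed point.

Set $s_n=|z_n-z_{n-1}|$.
Let $w$ divide $[x,P(z_{n-1})]$ in the ratio $(n+1):1$.
By convexity of the metric, $|z_{n+1}-w|\le\frac{n+1}{n+2}s_n$.
Also, $|w-z_n|\le\frac{\rho\sqrt n}{(n+1)(n+2)}$.
Hence
\[(n+2)s_{n+1}\le(n+1)s_n+\frac{\rho}{\sqrt{n+1}}.\]
Since $2s_1\le\rho$, it follows that $(n+2)s_{n+1}\le2\rho\sqrt{n+1}$.
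Thus
\[|z_n-P(z_n)|\le s_{n+1}+\frac{|x-P(z_n)|}{n+2}\le\frac{3\rho}{\sqrt{n+1}}.\qedhere\]
\end{proof}

\section{Hilbert spaces}

Note that if $\delta_{j+1}>0$, then
\begin{equation}\label{six}
\frac1{\delta_{j+1}^2}-\frac1{\delta_j^2}\ge\frac{\delta_j^2-\delta_{j+1}^2}{\delta_j^4}.
\end{equation}
So we need to show that one cycle shortens the segment $[x_j,x_{j+1}]$ by a definite amount.
The idea is that otherwise this segment travels around the cycle by nearly parallel transport, staying nearly perpendicular to each of the $k$ steps.
This is impossible, since the steps add up to the segment itself.

\begin{proof}[Proof of \ref{thm:rate}(a)]
We may assume $\delta_n>0$.
Fix $j<n$, and set $p=x_j$ and $q=x_{j+1}$. Further, set
\[v_i=q^i-p^i,\qquad e_i=p^i-p^{i-1},\qquad\lambda=\delta_j^2-\delta_{j+1}^2=|v_0|^2-|v_k|^2.\]
Then $v_0=e_1+\dots+e_k$.

Since $p^i\in C_i$, we have $\langle q^i-q^{i-1},v_i\rangle\le0$.
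Since $q^i-q^{i-1}=e_i+v_i-v_{i-1}$, this gives
\[\langle e_i,v_i\rangle\le\langle v_{i-1}-v_i,v_i\rangle\le\tfrac12(|v_{i-1}|^2-|v_i|^2).\]
Projections are firmly nonexpanding; that is, $|v_{i-1}-v_i|^2\le|v_{i-1}|^2-|v_i|^2$.
Hence $|v_0-v_i|\le\sqrt{k\lambda}$, and
\[\delta_j^2=\sum_i\langle e_i,v_i\rangle+\sum_i\langle e_i,v_0-v_i\rangle
\le\tfrac\lambda2+k\|a(x_j)\|\sqrt\lambda.\]
As $\lambda\le\delta_j^2$, we get $\delta_j^4\le4k^2\|a(x_j)\|^2\lambda$.
By \eqref{six}, the Cauchy--Schwarz inequality, and \eqref{five},
\[\frac1{\delta_n^2}\ge\sum_{j<n}\frac1{4k^2\|a(x_j)\|^2}\ge\frac{n}{16k^2\rho^2}.\qedhere\]
\end{proof}

\section{Symmetric spaces}

Here the vectors $v_i$ are replaced by Jacobi fields, and the linear function $\langle\,\cdot\,,v_0\rangle$ by a Busemann function.

For a tangent vector $w$, denote by $\Lambda_w$ the non-negative square root of the Jacobi operator. Thus the Jacobi equation along a geodesic $c$ reads $J''=\Lambda_{\dot c}^2J$.
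We have $\|\Lambda_w\|\le\kappa|w|$, and $|\Lambda_wu|=|\Lambda_uw|$ by the symmetries of the curvature tensor.

Since $X$ is symmetric, $\Lambda_{\dot c}$ is parallel along $c$.
Therefore the bounded Jacobi fields along a ray are $t\mapsto\exp(-t\Lambda_{\dot c})u$ with $u$ parallel.
It follows that the Hessian of a Busemann function $b$ is $\Lambda_{\nabla b}$; see \cite{HI}. In particular,
\begin{equation}\label{seven}
|\nabla_u\nabla b|=|\Lambda_u\nabla b|\qquad\text{for any tangent vector }u.
\end{equation}

\begin{proof}[Proof of \ref{thm:rate}(b)]
We may assume $\delta_n>0$.
Fix a good index $j<n$ and set $\delta=\delta_j$.
Let $\gamma\colon[0,1]\to X$ be the geodesic from $x_j$ to $x_{j+1}$.
Let $b$ be the Busemann function of the ray that extends it, so that $b(\gamma(s))=-s\delta$.
Set $W=-\delta\nabla b$.

The curves $\gamma^i(s)=(\gamma(s))^i$ are Lipschitz. So for almost every $s$ all of them have velocities $\xi_i=\xi_i(s)$, and $\delta=|\xi_0|\ge\dots\ge|\xi_k|$.
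Set
\[\lambda_i=|\xi_{i-1}|^2-|\xi_i|^2,\qquad\lambda(s)=\lambda_1+\dots+\lambda_k.\]
The curve $\gamma^k$ runs from $x_{j+1}$ to $x_{j+2}$. Hence
\begin{equation}\label{eight}
\int_0^1\lambda(s)\,ds\le\delta_j^2-\delta_{j+1}^2.
\end{equation}

Fix $s\in(0,\tfrac14)$ at which the velocities exist.
Write $a_i=a_i(\gamma(s))$ and $\ell=a_1+\dots+a_k$.
By \eqref{four}, $\|a(\gamma(s))\|\le\|a(x_j)\|+\delta\le4\rho$, so $\ell\le4\rho\sqrt k$.

\medskip\noindent\emph{One step.}
Let $c\colon[0,1]\to X$ be the geodesic from $\gamma^i(s)$ to $\gamma^{i-1}(s)$, and write $\Lambda=\Lambda_{\dot c}$.
Varying $s$ produces a Jacobi field $J$ along $c$ with $J(0)=\xi_i$ and $J(1)=\xi_{i-1}$.

The curve $\gamma^i$ lies in $C_i$, and $c(0)$ is the point of $C_i$ closest to $c(1)$.
Therefore $\langle J(0),\dot c(0)\rangle=0$.
Further, $P_i$ is nonexpanding and maps each geodesic of the variation to its initial point.
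Therefore $|J(t)|\ge|J(0)|$ for all $t$.

Set $\Phi=|J'|^2+|\Lambda J|^2$, so that $(|J|^2)''=2\Phi$.
By Taylor's formula,
\[\lambda_i\ge2\int_0^1(1-t)\Phi(t)\,dt\ge\min\Phi.\]
Since $\Lambda$ is parallel, $|\Phi'|=4|\langle\Lambda J',\Lambda J\rangle|\le2\kappa a_i\Phi$.
Thus $\Phi\le e^{2\kappa a_i}\lambda_i$ on $[0,1]$.
In particular,
\begin{equation}\label{nine}
|J'|+|\Lambda J|\le e^{\kappa a_i}\sqrt{2\lambda_i}
\qquad\text{and}\qquad
|\langle J,\dot c\rangle|\le a_ie^{\kappa a_i}\sqrt{\lambda_i}.
\end{equation}
By \eqref{seven}, $|W'|=|\Lambda W|$ along $c$. Hence
\[|(W-J)'|\le\kappa a_i|W-J|+e^{\kappa a_i}\sqrt{2\lambda_i}.\]

\medskip\noindent\emph{The whole cycle.}
The $k$ Jacobi fields form a continuous vector field along the broken geodesic from $\gamma^0(s)$ to $\gamma^k(s)$.
At the starting point it agrees with $W$.
By Gronwall's inequality,
\[|W-J|\le e^{2\kappa\ell}\sum_i\sqrt{2\lambda_i}\le e^{2\kappa\ell}\sqrt{2k\lambda(s)}\]
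along the whole broken geodesic.
Together with \eqref{nine}, this gives $|\langle W,\dot c\rangle|\le3a_ie^{2\kappa\ell}\sqrt{k\lambda(s)}$ on the $i$-th edge.
Integrating, we get
\[\delta\,\bigl(b(\gamma^0(s))-b(\gamma^k(s))\bigr)\le3\ell e^{2\kappa\ell}\sqrt{k\lambda(s)}.\]

On the other hand, $|\gamma^k(s)-x_{j+1}|\le s\delta$, so $b(\gamma^k(s))\le-\delta+s\delta$.
The left-hand side is therefore at least $(1-2s)\delta^2\ge\delta^2/2$.
Setting $M=k\rho\,e^{8\kappa\rho\sqrt k}$, we conclude that $\lambda(s)\ge\delta^4/(24M)^2$ for almost all $s\in(0,\tfrac14)$.
By \eqref{eight},
\[\delta_j^2-\delta_{j+1}^2\ge\frac{\delta_j^4}{(48M)^2}.\]
Now sum \eqref{six} over $j<n$. More than half of these indices are good, so
\[\frac1{\delta_n^2}\ge\frac{n}{2\cdot(48M)^2}\ge\frac{n}{(70M)^2}.\qedhere\]
\end{proof}

\section{Negative curvature}

\begin{proof}[Proof of \ref{thm:rate}(c)]
Write $\sigma(t)=\sinh\tfrac t2$.
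Let $p,q,p',q',a,b$ be as in \eqref{one}, and set $d=|p'-q'|$.
By angle comparison, $\cosh|p-q'|\ge\cosh a\cosh d$. This and the symmetric inequality can be written as
\[\sigma(|p-q'|)^2\ge\sigma(a)^2+\sigma(d)^2\cosh a,\qquad
\sigma(|q-p'|)^2\ge\sigma(b)^2+\sigma(d)^2\cosh b.\]

The Ptolemy inequality of the hyperbolic plane \cite{valentine} holds in $X$, by the four-point condition \cite[II.1.11]{BH}. It states that
\[\sigma(|p-q'|)\,\sigma(|q-p'|)\le\sigma(a)\sigma(b)+\sigma(|p-q|)\,\sigma(d).\]
By the Cauchy--Schwarz inequality, the left-hand side is at least
$\sigma(a)\sigma(b)+\sigma(d)^2\sqrt{\cosh a\cosh b}$.
Hence $\sigma(|p-q|)^2\ge\sigma(d)^2\cosh a$.

We may assume $\delta_n>0$.
Apply the last inequality along the cycles that start at $x_j$ and $x_{j+1}$, where $j<n$.
Since $\delta_j\le\sum_i a_i(x_j)$, we get
\[\frac{\sigma(\delta_j)^2}{\sigma(\delta_{j+1})^2}\ge\prod_i\cosh a_i(x_j)\ge1+\frac{\delta_j^2}{2k}.\]
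Also, $\sigma(\delta_j)\le\tfrac12\delta_je^{\rho/2}$, because $\delta_j\le\rho$. So
\[\frac1{\sigma(\delta_{j+1})^2}-\frac1{\sigma(\delta_j)^2}\ge\frac{2}{ke^{\rho}}.\]
Summing over $j<n$ gives $\delta_n^2\le4\sigma(\delta_n)^2\le2ke^\rho/n$.
\end{proof}

\section{Twisted bands}

\begin{proof}[Proof of \ref{thm:band}]
Extend the indices of $P_1,\dots,P_k$ periodically.
A \emph{trajectory} is a sequence $p=(p_m)$, defined for all large $m$, such that $p_m=P_m(p_{m-1})$.
One of them, say $u$, satisfies $u_{kn}=x_n$.
Shifting the index by $\pm k$ turns trajectories into trajectories.

For any two trajectories $p$ and $q$, the distance $|p_m-q_m|$ is non-increasing, so it has a limit $d(p,q)$.
By \eqref{two},
\begin{equation}\label{ten}
|p_{m-1}-p_m|-|q_{m-1}-q_m|\to0\qquad\text{as }m\to\infty.
\end{equation}

Choose a non-principal ultrafilter $\omega$ that contains the set of good indices.
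The ultralimit $X^\omega$ of $(X,x_n)$ is a Hadamard space \cite[II.3.10]{BH}.
For a trajectory $p$ and $0\le l\le k$, the distance $|p_{kn+l}-x_n|$ is bounded over large good $n$. So the points $p_{kn+l}$ define a point $[p]_l\in X^\omega$, and
\[|[p]_l-[q]_l|=d(p,q).\]
Let $Y_l$ be the closure of the set of all points $[p]_l$.
Shifting by $k$ shows that $Y_k=Y_0$.

Each $Y_l$ is convex.
Indeed, given trajectories $p$, $q$ and $\varepsilon>0$, choose $m$ such that $|p_m-q_m|\le d(p,q)+\varepsilon$.
Let $w$ be the trajectory that starts at time $m$ at the midpoint of $[p_m,q_m]$.
Then $[w]_l$ lies within $\tfrac12(d(p,q)+\varepsilon)$ of both $[p]_l$ and $[q]_l$.
As $\varepsilon\to0$, these points converge to the midpoint of $[p]_l$ and $[q]_l$.

The rule $[p]_{l-1}\mapsto[p]_l$ extends to an isometry of $Y_{l-1}$ onto $Y_l$.
By \eqref{ten}, it moves all points by the same distance $h_l$.
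Since $q_{kn+l}\in C_l$, we also have $|[p]_{l-1}-[q]_l|\ge h_l$ for all $p$ and $q$.
Therefore $Y_{l-1}$ and $Y_l$ are parallel, and our isometry is the closest-point projection.

So we have a band, and its holonomy $g$ is induced by the shift.
The point $y=[u]_0$ has the required property.

If $X$ is proper and cocompact, then $X^\omega$ is isometric to $X$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of \ref{cor}]
Let $X$ be a real-analytic Hadamard manifold. We show that it has no twisted band; the first statement then follows from Theorem~\ref{thm:band}.

Suppose the holonomy $g$ of a band moves a point $y$ by $\delta>0$.
Let $\gamma_l\colon\RR\to X$ be the unit-speed geodesic whose restriction to $[0,\delta]$ is the image of $[y,g(y)]$ in $Y_l$.
The function $t\mapsto|\gamma_{l-1}(t)-\gamma_l(t)|^2$ is analytic and is constant on $[0,\delta]$, so it is constant.
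Hence all $\gamma_l$ lie in the parallel set $\RR\times Z$ of $\gamma_0$ \cite[II.2.14]{BH}.

For $0<t<\delta$, the point $\gamma_l(t)$ is the closest point to $\gamma_{l-1}(t)$ on $\gamma_l([0,\delta])$.
So $\gamma_{l-1}(t)$ and $\gamma_l(t)$ have the same $\RR$-coordinate, for these and hence for all $t$.
It follows that $g(y)=\gamma_k(0)$ has the same $\RR$-coordinate as $\gamma_0(0)$.
But $g(y)=\gamma_0(\delta)$, a contradiction.

\medskip
Now let $X$ be a thick Euclidean building of dimension at least two.
Near a point of a cell of codimension two, $X$ contains a convex copy of a neighborhood of the tip in the cone $K$ over a graph $L$.
This graph is a thick generalized $m$-gon with $m\ge2$ and edges of length $\pi/m$.
By rescaling, it suffices to find a bounded counterexample in $K$.
If $m=2$, then $K$ contains a convex product of two tripods, and \cite{LP} applies.

Assume $m\ge3$, and fix $0<\varepsilon<\tan\tfrac\pi m$.
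For a vertex $v$ of $L$, consider the point at distance $1$ on the ray over $v$.
From this point, draw a segment of length $\varepsilon$ perpendicular to the ray into each adjacent sector.
Denote the union of these segments by $S_v$.

Suppose $v$ and $v'$ are opposite, that is, at distance $\pi$ in $L$.
The shortest paths from $v$ to $v'$ match the edges at $v$ with the edges at $v'$.
The cone over the union of these paths is convex, and it is the product of a line with a star.
So $S_v$ and $S_{v'}$ are parallel, and the projection between them induces this matching.

It remains to find a closed chain of opposite vertices with a non-trivial composition of matchings.
This is a standard fact about projectivities \cite{knarr}; we recall the argument.
Take a path without backtracking with vertices $d,v,e,v',d'$.
It lies on a cycle with $2m$ edges.
Let $w$ be the vertex of this cycle opposite to $e$, and let $f$ be a neighbor of $w$ outside the cycle.
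Then $f$ is opposite to both $v$ and $v'$, and the chain $v\to f\to v'$ sends the edge $vd$ to $v'd'$.

Repeat this with a neighbor $d''\notin\{e,d'\}$ of $v'$ in place of $d'$.
We get a chain $v\to\tilde f\to v'$ that sends $vd$ to $v'd''$.
Hence the band $S_v,S_f,S_{v'},S_{\tilde f},S_v$ is twisted.
\end{proof}

\appendix
\section*{Appendix: Three cylinders}
\stepcounter{section}

The examples in \cite{LP} realize the reflection of a segment and the rotations of a disc as holonomies.
As in the second of them, we run a band around a cone point with a large angle. This time the space is obtained by gluing, which allows an arbitrary cross-section.

\begin{thm}\label{thm:all}
Let $g$ be an isometry of a bounded Hadamard space $Y$ onto itself.
Then there is a Hadamard space $X$ with closed convex subsets $C_1,C_2,C_3$, each isometric to $Y$, such that $P=P_3\circ P_2\circ P_1$ acts on $C_3$ as $g$.
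If $Y$ is compact, then so is $X$.
\end{thm}

\begin{proof}[Proof of \ref{thm:all}]
The circumcenter $o$ of $Y$ is fixed by $g$.
Choose $T>0$ such that $2|y-o|\le T$ for all $y\in Y$.
The cylinder $A=[-T,T]\times Y$ contains the closed convex cones
\[K^\pm=\{\,(t,y):\ 2|y-o|\le\pm t\,\}.\]
They meet only at $\bar o=(0,o)$, and $K^\pm$ contains the base $\{\pm T\}\times Y$.

Take three copies $A_1,A_2,A_3$ of $A$.
For $i=1,2$, glue $K_i^+$ to $K_{i+1}^-$ by $(t,y)\mapsto(-t,y)$.
Glue $K_3^+$ to $K_1^-$ by $(t,y)\mapsto(-t,g(y))$.
Let $X$ be the resulting length space.

To see that $X$ is Hadamard, cut $A_1$ along $D=\{0\}\times Y$ into halves $A_1^\pm\supset K_1^\pm$.
By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, the spaces
\[X'=A_1^+\cup A_2\qquad\text{and}\qquad X''=A_3\cup A_1^-\]
are Hadamard.
The space $X$ is obtained by gluing $D\cup K_2^+\subset X'$ to $D\cup K_3^-\subset X''$.
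We claim that
\begin{equation}\label{eleven}
|p-q|_{X'}=|p-\bar o|+|\bar o-q|\qquad\text{for }p\in D\text{ and }q\in K_2^+.
\end{equation}

Set $\alpha=\arctan\tfrac12<\tfrac\pi6$.
The map $(t,y)\mapsto(t,|y-o|)$ from $A$ to the upper half-plane is nonexpanding, and it preserves the distance to $\bar o$.
Follow it by the map that keeps the polar radius and truncates the polar angle to $[\alpha,\pi-\alpha]$.
The composition does not increase lengths, and it sends $K^\pm$ to the two boundary rays of this sector.

So $A_2$ maps to a sector of angle $\pi-2\alpha$, and $A_1^+$ maps to a sector of angle $\tfrac\pi2-\alpha$.
Glue the two sectors along the ray that contains the image of $K_1^+=K_2^-$.
We get a nonexpanding map from $X'$ to a sector of angle $\tfrac32\pi-3\alpha>\pi$, with its length metric.
It sends $D$ and $K_2^+$ to different boundary rays and preserves the distance to the tip.
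This proves \eqref{eleven}.

By \eqref{eleven}, the set $D\cup K_2^+$ is convex in $X'$, and it is isometric to $Y$ and $K^+$ joined at one point.
The same holds for $D\cup K_3^-$ in $X''$.
Applying Reshetnyak's theorem once more, we see that $X$ is Hadamard and that $A_2$ and $A_3$ are convex in $X$.
Cutting $A_2$ instead of $A_1$ shows that $A_1$ is convex as well.

Let $C_i$ be the base $\{T\}\times Y$ of $A_i$.
The other base of $A_i$ is $C_{i-1}$, with indices modulo $3$.
Since $A_i$ is convex, $P_i$ sends $(-T,y)\in A_i$ to $(T,y)\in A_i$.
By the choice of the gluing maps, $P$ sends $(T,y)\in A_3$ to $(T,g(y))\in A_3$.
\end{proof}

Suppose the orbit $(x_n)$ is bounded. Then the isometry $g$ in Theorem~\ref{thm:band} has a bounded orbit, so it preserves a ball in $Y_0$ containing $y$.
We conclude that \emph{the functions $m\mapsto\lim_n|x_n-x_{n+m}|$ of bounded orbits of cyclic projections are exactly the functions $m\mapsto|y-g^m(y)|$, where $g$ is an isometry of a bounded Hadamard space}.
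Three sets suffice to realize all of them.

\begin{thebibliography}{99}
\bibitem{ALN} D.~Ariza-Ruiz, G.~L\'opez-Acedo, and A.~Nicolae. The asymptotic behavior of the composition of firmly nonexpansive mappings. \emph{J. Optim. Theory Appl.} 167 (2015), 409--429.
\bibitem{bacak} M.~Ba\v{c}\'ak. Old and new challenges in Hadamard spaces. arXiv:1807.01355; \emph{Japan. J. Math.} 18 (2023), 115--168.
\bibitem{BSS} M.~Ba\v{c}\'ak, I.~Searston, and B.~Sims. Alternating projections in CAT(0) spaces. \emph{J. Math. Anal. Appl.} 385 (2012), 599--607.
\bibitem{bauschke} H.~H.~Bauschke. The composition of projections onto closed convex sets in Hilbert space is asymptotically regular. \emph{Proc. Amer. Math. Soc.} 131 (2003), 141--146.
\bibitem{BBL} H.~H.~Bauschke, J.~M.~Borwein, and A.~S.~Lewis. The method of cyclic projections for closed convex sets in Hilbert space. \emph{Contemp. Math.} 204 (1997), 1--38.
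\bibitem{BN} I.~D.~Berg and I.~G.~Nikolaev. Quasilinearization and curvature of Aleksandrov spaces. \emph{Geom. Dedicata} 133 (2008), 195--218.
\bibitem{bregman} L.~M.~Bregman. The method of successive projection for finding a common point of convex sets. \emph{Soviet Math. Dokl.} 6 (1965), 688--692.
\bibitem{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem{halpern} B.~Halpern. Fixed points of nonexpanding maps. \emph{Bull. Amer. Math. Soc.} 73 (1967), 957--961.
\bibitem{HI} E.~Heintze and H.-C.~Im Hof. Geometry of horospheres. \emph{J. Differential Geom.} 12 (1977), 481--491.
\bibitem{knarr} N.~Knarr. Projectivities of generalized polygons. \emph{Ars Combin.} 25B (1988), 265--275.
\bibitem{kohlenbach} U.~Kohlenbach. A polynomial rate of asymptotic regularity for compositions of projections in Hilbert space. \emph{Found. Comput. Math.} 19 (2019), 83--99.
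\bibitem{KLN} U.~Kohlenbach, G.~L\'opez-Acedo, and A.~Nicolae. Quantitative asymptotic regularity results for the composition of two mappings. \emph{Optimization} 66 (2017), 1291--1299.
\bibitem{LP} A.~Lytchak and A.~Petrunin. Cyclic projections in Hadamard spaces. \emph{J. Optim. Theory Appl.} 194 (2022), 636--642.
\bibitem{SS} S.~Sabach and S.~Shtern. A first order method for solving convex bilevel optimization problems. \emph{SIAM J. Optim.} 27 (2017), 640--660.
\bibitem{sipos} A.~Sipo\c{s}. Quantitative inconsistent feasibility for averaged mappings. \emph{Optim. Lett.} 16 (2022), 1915--1925.
\bibitem{valentine} J.~E.~Valentine. An analogue of Ptolemy's theorem and its converse in hyperbolic geometry. \emph{Pacific J. Math.} 34 (1970), 817--825.
\end{thebibliography}

\end{document}
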